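\documentclass{amsart}
\usepackage{geometry, amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mm}{\mathfrak{m}_{s,p}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title[The fractional Morrey constant]{The sharp constant in the fractional Morrey inequality:\\ uniform bounds and exact asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the sharp constant of Morrey's inequality in $W^{s,p}(\R^N)$, up to a factor depending on $N$ only, in the whole range $0<s<1$, $sp>N$. We then find its exact asymptotic value as $sp\searrow N$, with no restriction on how $s$ and $p$ vary. This answers two questions of Brasco, Prinari and Sk. When $p$ is of order $(sp-N)^{-2}$ a transition occurs, and we describe it by an explicit infinite product. We also obtain the exact asymptotics for $p\nearrow\infty$ with $s$ fixed.
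\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Foreword}
Fix $N\ge1$, and call a pair $(s,p)$ {\it admissible} if $0<s<1<p<\infty$ and $sp>N$. With $\alpha=s-N/p$, consider the seminorms
\[
[u]_{W^{s,p}}=\left(\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy\right)^{\frac1p},\qquad [u]_{C^{0,\alpha}}=\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|^\alpha}.
\]
The subject of this paper is the best constant in the fractional Morrey inequality,
\[
\mm=\inf_{u\in C_0^\infty(\R^N)}\Big\{[u]^p_{W^{s,p}}\,:\,[u]_{C^{0,\alpha}}=1\Big\}.
\]
Its extremals were studied by Brasco, Prinari and Sk \cite{BPS} and by Tavakoli \cite{Tav}, after the work of Hynd and Seuffert \cite{HS} on $s=1$. As for its size, Propositions 8.2 and 8.4 of \cite{BPS} give, for fixed $p$ and fixed $s$ respectively,
\begin{equation}\label{old}
0<\liminf_{s\searrow N/p}\frac{\mm}{(sp-N)^{p-1}}\le\limsup_{s\searrow N/p}\frac{\mm}{(sp-N)^{p-1}}<\infty,\qquad \lim_{p\to\infty}\mm^{1/p}=1.
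\end{equation}
For $N=1$, $p=2$ the first rate is due to Bianchi and Brasco \cite{BB}. Two questions are raised in \cite[Section 1.4]{BPS}. The first asks for the limit of the quotient in \eqref{old}. The second asks how $\mm$ behaves when $sp\searrow N$ and $p$ is free to vary, especially when $p\nearrow\infty$. We are not aware of a previous answer to either.

\subsection{Main results}
We set
\[
\sigma=sp-N,\qquad \kappa=(1-s)\,p,\qquad \cR=\frac{sp+N}{sp-N}\left(\frac{sp}{N}\right)^{\frac{2Nsp}{(sp)^2-N^2}}.
\]
Our first result (Theorem \ref{thm:A}) is that, for {\it all} admissible pairs, $\mm$ is comparable to
\begin{equation}\label{M}
\mathcal M_{s,p}=\frac{p\,\cR^{1-p}}{\sigma+p^{-1/2}}\left(1+\frac1\kappa\right)\left(1+\frac{p}{(1+\kappa)\log(2+\kappa)}\right)^{N+1},
\end{equation}
with constants depending on $N$ only. This concerns $\mm$ itself and not its $p$-th root, so no factor $C^p$ and no power of $p$ is lost.

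The second result (Theorem \ref{thm:B}) answers both questions. Let $\omega_N$ be the volume of the unit ball, and define
\begin{gather}
\gamma_{N,p}=2N\omega_N^2\,\Gamma(p+1)\sum_{k=0}^\infty\binom{N+k-1}{k}\frac1{(N+2k)^p},\label{gamma}\\
\Theta(c)=\prod_{j=1}^\infty\left[\Big(1-\frac1{z_j}\Big)e^{1/z_j}\right]^{(-1)^{j-1}},\qquad z_j=\frac12+\sqrt{\frac14+\Big(\frac{j\pi}{2c}\Big)^2},\qquad c>0.\label{Theta}
\end{gather}
For $N\ge2$ we prove that, as $\sigma\searrow0$ and {\it uniformly with respect to $p$},
\begin{equation}\label{main}
\mm=(1+o(1))\,\gamma_{N,p}\,\frac{p-N}{\kappa}\left(\frac{N e}{(p-1)\,\cR}\right)^{p-1}\Theta\left(\frac{\sqrt p\,\sigma}{2N}\right).
\end{equation}
For $N=1$ the right-hand side has the extra factor $\frac12(1+\min\{1,\kappa/\sigma\})$, which matters only if $p\searrow1$. Since $\Theta(0^+)=1$ and $\sigma\cR=2Ne\exp(\frac{\sigma}{2N}+O(\sigma^2))$, for fixed $p>N\ge1$ we get
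\begin{equation}\label{CNp}
\lim_{s\searrow N/p}\frac{\mm}{(sp-N)^{p-1}}=C_{N,p}:=\frac{\gamma_{N,p}}{(2(p-1))^{p-1}}.
\end{equation}
If $p\nearrow\infty$, there are two thresholds. When $p\sigma\to\lambda$, the ratio $\mm/(C_{N,p}\,\sigma^{p-1})$ tends to $e^{-\lambda/(2N)}$. When $p\sigma^2$ is of order one, the factor $\Theta$ becomes nontrivial; it behaves like $\sqrt e/c$ for large $c$.

Lastly, in Theorem \ref{thm:C} we sharpen the second part of \eqref{old} to
\begin{equation}\label{pinf}
\lim_{p\to\infty}p^{\frac{2N}s}\,\mm=2\,\omega_N^2\,\Gamma\Big(1+\frac Ns\Big)^2,\qquad 0<s<1.
\end{equation}

\subsection{A note on the method and on earlier work}
The constant $\gamma_{N,p}$ was found by Parini and Ruf \cite{PR}, and by Iula \cite{Iu} for $N=1$, in connection with the fractional Moser--Trudinger inequality. Le and Wei \cite{LW} recently showed that it gives the sharp exponent there, by viewing it as the $p$-th moment of a kernel in logarithmic coordinates. It enters \eqref{CNp} in the same way.

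The hard regime is $s\searrow0$. Here the energy is carried by very long jumps between scales, and $\cR$ is the cost of the cheapest chain of jumps joining two points. Chaining proofs of Morrey's inequality go back to Garsia, Rodemich and Rumsey \cite{GRR}. We average over chains, as in the random path method for electrical networks \cite{LP}.

The fluctuations of the chain lead to a variational problem in two variables. Its optimality system is a first order mean field game \cite{LL} with logarithmic coupling. We solve it by two classical tools, the hodograph transformation and the Wiener--Hopf method \cite{No}. The probabilistic reading of the Wiener--Hopf factors is borrowed from the theory of meromorphic L\'evy processes \cite{KKP}. Near $s=1$ we use a dyadic monotonicity familiar from the work of Bourgain, Brezis and Mironescu \cite{BBM}.

\subsection{Some open issues}
We do not obtain a closed formula for $\mm$ at a given pair $(s,p)$. In some limits, for instance $p\nearrow\infty$ with $sp>N$ fixed, we find its order but not the leading coefficient. We also do not track the dependence on $N$ in Theorem \ref{thm:A}.

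\subsection{Plan of the paper}
After the preliminaries of Section \ref{sec:2}, we treat bounded $p$ in Section \ref{sec:3}. The limit problem is solved in Section \ref{sec:4}. Sections \ref{sec:5} and \ref{sec:6} deal with large $p$, and the main theorems are assembled in Section \ref{sec:7}.

\section{Preliminaries}\label{sec:2}

\subsection{Notation}
We write $\ee=(1,0,\dots,0)$ and $\Sp=\Sp^{N-1}$, so that $|\Sp|=N\omega_N$ (with the counting measure if $N=1$). We set
\[
q=p-1,\qquad \beta=\frac\sigma q\in(0,s),\qquad \nu=\frac N\sigma,\qquad\text{so that}\quad \nu q=\frac N\beta .
\]
We argue along sequences of admissible pairs, omitting the index. Every sequence has a subsequence of one of the following types:
\begin{itemize}
\item[(I)] $p$ is bounded;
\item[(II)] $p\to\infty$ and $\sigma\to0$;
\item[(III)] $p\to\infty$, $s\to0$ and $\inf\sigma>0$;
\item[(IV)] $p\to\infty$ and $s_0:=\inf s>0$.
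\end{itemize}
Estimates are meant for large indices. The constants $C$, and those implied by $\lesssim$ and $\asymp$, may depend on $N$, on the sequence and on auxiliary functions fixed beforehand, but never on the index. The symbol $\sim$ means that the ratio tends to $1$.

We need two facts from \cite{BPS} (Theorems 6.1 and 7.7, Proposition 6.4 and Lemma 7.1 there). First,
\begin{equation}\label{test}
\mm\,|u(\ee)-u(0)|^p\le[u]^p_{W^{s,p}}\qquad\text{for every continuous }u:\R^N\to\R.
\end{equation}
Second, there is an extremal $u_*$ with
\begin{equation}\label{extremal}
0=u_*(0)\le u_*\le u_*(\ee)=1,\qquad [u_*]_{C^{0,\alpha}}=1,\qquad [u_*]_{W^{s,p}}^p=\mm.
\end{equation}

\subsection{Bipolar coordinates}
Under the map $x=\ee-(z+\ee)/|z+\ee|^2$ we have
\[
|z|=\frac{|x|}{|x-\ee|},\qquad dx=\frac{dz}{|z+\ee|^{2N}},\qquad |x-x'|=\frac{|z-z'|}{|z+\ee|\,|z'+\ee|}.
\]
Writing $z=e^\tau\omega$ and $V(\tau,\omega)=u(x)$, we obtain
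\begin{equation}\label{bipolar}
[u]^p_{W^{s,p}}=\iint_{\R\times\R}\iint_{\Sp\times\Sp}|V(\tau+t,\omega')-V(\tau,\omega)|^p\,\frac{\big(W(\tau,\omega)\,W(\tau+t,\omega')\big)^\sigma}{D(t,\omega,\omega')^{2N+\sigma}}\,d\omega\,d\omega'd\tau\,dt,
\end{equation}
where $W^2=2\cosh\tau+2\,\omega\cdot\ee$ and $D^2=2\cosh t-2\,\omega\cdot\omega'$. Observe that
\begin{equation}\label{WD}
\begin{gathered}
1-e^{-|\tau|}\le e^{-|\tau|/2}\,W\le2,\qquad e^{-|t|/2}D\le1+e^{-|t|},\\
W\ge e^{|\tau|/2}\ \text{ if }\omega\cdot\ee\ge0,\qquad D\le e^{|t|/2}\ \text{ if }\omega\cdot\omega'\ge\tfrac12 .
\end{gathered}
\end{equation}
The function $V_*$ associated with $u_*$ is bounded. It tends to $0$ as $\tau\to-\infty$ and to $1$ as $\tau\to+\infty$, exponentially fast and uniformly in $\omega$.

\subsection{A chain of scales}
For $k\in\mathbb Z$ we define
\[
h=\log\Big(1+\frac1\nu\Big),\quad L=\frac{(1+\nu)^{1+\nu}}{\nu^\nu},\quad b_k=\Big(k+\frac{1+\nu}{1+2\nu}\Big)h,\quad t_k=e^{-b_k},\quad \ell_*=e^{2\nu b_0}.
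\]
From $L=(1+\nu)e^{\nu h}=\nu e^{(1+\nu)h}$ we get
\begin{equation}\label{chain}
e^{\nu b_{k+1}-(1+\nu)b_k}=L\,(t_k-t_{k+1}),\qquad L\,t_0=\nu\,\ell_*,\qquad \cR=(1+2\nu)\,\ell_*=\ell_*+2L\,t_0 .
\end{equation}
The function $G(\tau)=L(1-e^{-\tau})e^{-\nu\tau}$, for $\tau>0$, satisfies
\begin{equation}\label{G}
(\log G)'(\tau)=\frac1{e^\tau-1}-\frac1{e^h-1},\qquad G\le G(h)=1 .
\end{equation}
The strictly convex function $Le^{-x}+Le^{-x'}+e^{\nu(x+x')}$ has minimum $\cR$ at $(b_0,b_0)$, and value $2L$ at $(0,h)$. Hence $\cR<2L$. If $\nu\to0$, both $\cR$ and $L$ tend to $1$. If $\nu\to\infty$, then $b_0=\frac1{2\nu}+O(\nu^{-3})$ and
\begin{equation}\label{nularge}
\nu h\to1,\qquad L\sim e\,\nu,\qquad \frac{\cR}{2L}=e^{-b_0}\Big(1+\frac1{2\nu}\Big)=1-\frac{h^2}8+O(h^3).
\end{equation}

\section{The case of bounded $p$}\label{sec:3}

Let $K_\sigma(t)=\iint_{\Sp\times\Sp}D^{-2N-\sigma}\,d\omega\,d\omega'$. It is known (see \cite[Proposition 4.3]{PR} and \cite[Section 3]{LW}) that
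\[
K_0(t)=|\Sp|^2\,\frac{2\cosh t}{(2\sinh|t|)^{N+1}},\qquad\int_\R|t|^pK_0(t)\,dt=\gamma_{N,p}.
\]
The first formula is the computation of the $L^2$ norm of the Poisson kernel of the ball. The second follows by integrating by parts and expanding $(1-e^{-2t})^{-N}$.

\begin{lemma}\label{lm:two}
Let $I(t,\omega,\omega')=\int_\R(W(\tau,\omega)W(\tau+t,\omega'))^{-\beta}d\tau$. For every admissible pair,
\[
\int_\R\iint_{\Sp\times\Sp}\frac{|t|^p\,I^{-q}}{D^{2N+\sigma}}\,d\omega\,d\omega'dt\le\mm\le4^\sigma\Big(\frac\beta2\Big)^q\int_\R|t|^pe^{\sigma|t|/2}K_\sigma(t)\,dt.
\]
\end{lemma}
\begin{proof}
Fix $t$ and set $a(\omega,\omega')=\int_\R(V_*(\tau+t,\omega')-V_*(\tau,\omega))\,d\tau$. Then $a(\omega,\omega')+a(\omega',\omega)=2t$. By H\"older's inequality, the integral in $\tau$ in \eqref{bipolar} is at least $|a|^pI^{-q}D^{-2N-\sigma}$. Since $W$ is even in $\tau$, the function $I$ is symmetric in $(\omega,\omega')$. The lower bound follows by symmetrizing and using the convexity of $|\cdot|^p$.

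For the upper bound take $V=f(\tau)$ in \eqref{test}, with $f'=\frac\beta2e^{-\beta|\tau|}$. Every point between $\tau$ and $\tau+t$ has modulus at least $(|\tau|+|\tau+t|-|t|)/2$. Thus \eqref{WD} gives
\[
|f(\tau+t)-f(\tau)|^q\big(W(\tau,\omega)W(\tau+t,\omega')\big)^\sigma\le4^\sigma(\beta|t|/2)^qe^{\sigma|t|/2}.
\]
We conclude by using $\int_\R|f(\tau+t)-f(\tau)|\,d\tau=|t|$.
\end{proof}

\begin{proposition}\label{prop:I}
In case {\rm(I)} we have $\mm\asymp\sigma^q/\kappa$. If moreover $\sigma\to0$, then
\begin{equation}\label{Iexact}
\mm\sim\gamma_{N,p}\,\frac{p-N}\kappa\,\Big(\frac\beta2\Big)^q,
\end{equation}
with the extra factor $\frac12(1+\min\{1,\kappa/\sigma\})$ on the right when $N=1$.
\end{proposition}
\begin{proof}
Since $D^2=4\sinh^2(t/2)+|\omega-\omega'|^2$, we have $|t|^pK_\sigma(t)\asymp|t|^{\kappa-1}$ for $|t|\le1$. This remains true if $\omega,\omega'$ are restricted to the hemisphere around $\ee$, where $I\le2/\beta$ by \eqref{WD} and the Cauchy--Schwarz inequality. For $|t|\ge1$ we have $e^{\sigma|t|/2}K_\sigma\lesssim e^{-N|t|}$. As $\beta^q\asymp\sigma^q$, Lemma \ref{lm:two} gives the first claim.

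Now let $\sigma\to0$. We may assume that $p\to p_*$ and $\beta\to\beta_*$. Then
\[
\int_\R|t|^pK_\sigma\,dt\sim\int_\R|t|^pe^{\sigma|t|/2}K_\sigma\,dt\sim\frac{p-N}{\kappa}\,\gamma_{N,p}.
\]
For $p_*>N$ this is dominated convergence. For $p_*=N$ all three terms are $\sim2k_N/\kappa$, where $k_N>0$ is the limit of $|t|^{1+N+\sigma}K_\sigma(t)$ as $(t,\sigma)\to(0,0)$. This proves the upper bound in \eqref{Iexact}, without the extra factor.

If $\beta_*=0$, the extra factor is eventually $1$. The matching lower bound then follows from
\[
I\le2\int_0^\infty e^{-\beta\tau}(1-e^{-\tau})^{-2\beta}d\tau=\frac{2\,\Gamma(\beta)\,\Gamma(1-2\beta)}{\Gamma(1-\beta)}\sim\frac2\beta .
\]

If $\beta_*>0$, then $N=1$ and $q=\kappa+\sigma\to0$. Hence $(\beta/2)^q\to1$ and $\gamma_{1,p}\sim4/q$, and we must show
\[
\mm\sim\frac2\kappa+\frac2{\max\{\kappa,\sigma\}}.
\]
We already have the upper bound $(4+o(1))/\kappa$. The other upper bound comes from $u=\min\{x_+,1\}$, for which
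\[
[u]_{W^{s,p}}^p=\frac{2}{\kappa(1+\kappa)}+\frac4{sp\,(1+\kappa)}+\frac2{sp\,\sigma}.
\]
In the lower bound of Lemma \ref{lm:two}, the term $\omega=\omega'=1$ contributes at least $(2-o(1))/\kappa$. This suffices if $\beta_*=1$, since then $\kappa/\sigma\to0$. If $\beta_*<1$, we also keep the term $\omega=\omega'=-1$. Here $W=2|\sinh(\tau/2)|$, so $I\le C_\eps|t|^{-(2\beta-1)_+-\eps}$ for $|t|\le1$ and every $\eps>0$. Since $\kappa+q(2\beta-1)_+=\max\{\kappa,\sigma\}$, this term contributes at least $(2-o(1))/(\max\{\kappa,\sigma\}+\eps q)$. We let $\eps\to0$.
\end{proof}

\section{The limit problem}\label{sec:4}

This section does not involve $s$ and $p$. For functions $\psi(t,\xi)$ and $\zeta(t,a)$ we set
\[
H[\psi]=\psi_t+\frac{\psi_\xi^2}{2t^2},\qquad\mathcal J(\zeta)=\int_0^1\!\!\int_0^1\Big(\frac12|\partial_t(t\zeta)|^2-\log\zeta_a\Big)\,da\,dt .
\]

\subsection{The function $\Theta$}
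Fix $c>0$ and let $z_j$ be as in \eqref{Theta}, with $z_0=1$. Take independent random variables $S_j$, $j\ge0$, where $S_j$ is zero with probability $z_j/z_{j+1}$, and otherwise is exponential with rate $z_j$. Then
\[
\E S_j=\frac1{z_j}-\frac1{z_{j+1}},\qquad\E e^{zS_j}=\frac{1-z/z_{j+1}}{1-z/z_j}.
\]
Put $S=\sum_kS_{2k}$ and $\widetilde S=\sum_kS_{2k+1}$. The functions $P(z)=\E e^{zS}$ and $\widetilde P(z)=\E e^{z\widetilde S}$ are holomorphic for $\operatorname{Re}z<1$ and $\operatorname{Re}z<z_1$ respectively. By telescoping, $P\widetilde P=1/(1-z)$. Thus
\begin{equation}\label{Lambda}
\Lambda:=\lim_{z\nearrow1}(1-z)P(z)=\frac1{\widetilde P(1)},\qquad\Theta(c)=\frac{e^{\E\widetilde S}}{\widetilde P(1)}=\Lambda\,e^{1-\E S}.
\end{equation}
With $\mu^2=z(1-z)$ we have $(z_j-z)(z_j-1+z)=\mu^2+(j\pi/2c)^2$. The product expansions of $\sinh$ and $\cosh$ then give
\begin{equation}\label{WH}
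P(z)\,P(1-z)=c\,\Lambda\,\frac{\coth(c\mu)}\mu,\qquad0<\operatorname{Re}z<1,
\end{equation}
where the constant is identified by letting $z\nearrow1$.

\begin{lemma}\label{lm:Theta}
The function $\Theta$ is positive and continuous, $\Theta(0^+)=1$, and $c\,\Theta(c)\to\sqrt e$ as $c\to\infty$.
\end{lemma}
\begin{proof}
For bounded $c$, the logarithm of the $j$-th factor in \eqref{Theta} is $O(c^2/j^2)$. This gives all claims but the last. If $F\in C^1([0,\infty))$ decreases to $0$, then $\sum_{j\ge0}(-1)^jF(j\eps)\to F(0)/2$ as $\eps\to0$, because the sum is the integral of $-F'$ over every other interval of length $\eps$. With $\eps=\pi/2c$, this yields $\E S\to\frac12$ and $\log P(\frac12)\to\frac12\log2$. By \eqref{WH} at $z=\frac12$ we get $c\Lambda\to1$, and \eqref{Lambda} concludes the proof.
\end{proof}

\subsection{Almost optimal competitors}

\begin{proposition}\label{prop:limit}
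Let $c>0$ and $\eps>0$.
\begin{itemize}
\item[(i)] There are $\vartheta<1$ and $\psi\in C^2([0,1]\times\R)$, even and $2c$-periodic in $\xi$ and vanishing for $t$ near $0$, such that
\[
\psi(1,\xi)\ge-\frac{\vartheta\,\xi^2}2,\qquad\int_0^1\!\!\int_{-c}^ce^{H[\psi]}\,d\xi\,dt\le2c\,\Theta(c)+\eps .
\]
\item[(ii)] There is a Lipschitz function $\zeta:[0,1]^2\to[-c,c]$, with $\zeta_a$ continuous and positive, such that $e^{-\mathcal J(\zeta)}\ge2c\,\Theta(c)-\eps$.
\end{itemize}
\end{proposition}
\begin{proof}
{\bf Step 1: a mixed boundary value problem.} Write $\widehat f(z)=\int_\R e^{zw}f(w)\,dw$, and let $T_0(w)=\mathbb P(S>w)$. Then $\widehat T_0=P(z)/z$. On the line $\operatorname{Re}z=\frac12$ we have $\mu=|z|$, and \eqref{WH} gives $|P|^2\le C/|z|$. So $\widehat T_0$ is integrable there and $T_0$ is continuous. Splitting off $S_0$, with $S'=S-S_0$, we also find
\[
e^wT_0(w)=\Big(1-\frac1{z_1}\Big)\E\big[e^{S'}1_{\{S'\le w\}}\big]+e^w\,\mathbb P(S'>w)\longrightarrow\Lambda\qquad\text{as }w\to+\infty.
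\]
Let $T(w,v)$ be the bounded solution of
\begin{equation}\label{hodo}
T_{ww}+T_{vv}+T_w=0
\end{equation}
in $\R\times(0,2c)$ which equals $T_0$ on both sides. By symmetry $T_v(w,c)=0$. We have $T(\cdot,v)=T_0*\Pi_v$, where the Poisson kernel $\Pi_v\ge0$ satisfies
\[
\widehat\Pi_v(z)=\frac{\cosh(\mu(c-v))}{\cosh(\mu c)}.
\]
This equals $1$ at $z=0$ and $z=1$. Near the segment $[0,1]$ it is holomorphic and bounded uniformly in $v$. Hence $\Pi_v$ and $e^w\Pi_v$ are tight families of probability densities. It follows that $T_w\le0$ and, uniformly in $v$,
\begin{equation}\label{ends}
\lim_{w\to-\infty}T=1,\qquad\lim_{w\to+\infty}e^w\,T=\Lambda .
\end{equation}
As $v\searrow0$, the transform of $-T_v(\cdot,v)$ converges boundedly on $\operatorname{Re}z=\frac12$ to
\[
\frac{P(z)}z\,\mu\tanh(c\mu)=\frac{c\Lambda}{z\,P(1-z)}=c\Lambda\,\E e^{(1-z)\widetilde S}.
\]
This is the transform of a measure supported in $\{w\le0\}$. So $T_v(\cdot,0^+)=0$ on $\{w>0\}$ in the sense of distributions. The even extension of $T$ in $v$ is therefore a weak, hence smooth, solution of \eqref{hodo} in the slit strip
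\[
\mathcal D=\{|v|<2c\}\setminus\{v=0,\ w\le0\}.
\]
By the strong maximum principle $T_w<0$ in $\mathcal D$. Thus $(t,v)$, with $t=T(w,v)$, are global coordinates on $\mathcal D$, ranging over $(0,1)\times(-2c,2c)$.

\smallskip\noindent{\bf Step 2: back from the hodograph plane.} By \eqref{hodo}, the form
\[
dy=v\,dt+T_v\,dw-T_w\,dv
\]
is closed. We normalize its primitive by $y=0$ on $\{v=0,\,w>0\}$, so that $y$ is odd in $v$. We have $\partial_v(y-vT)=-(T+T_w)$. Moreover $y-cT$ is constant on $\{v=c\}$. Letting $w\to+\infty$, and using \eqref{ends} with interior estimates, we see that this constant is zero. Hence
\begin{equation}\label{y}
y=v\,T+\int_v^c(T+T_w)\,dv',\qquad0<v\le c.
\end{equation}
At fixed $t$ we have $\partial y/\partial v=-(T_w^2+T_v^2)/T_w>0$. So $w$ and $v$ are smooth functions of $(t,y)$ on $\{0<t<1,\ |y|\le ct\}$. Also $v$ has the sign of $y$, and $v=\pm c$ for $y=\pm ct$.

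The forms $e^w(dy-v\,dt)$ and $v\,dy+(w-v^2/2)\,dt$ are closed, by a direct computation. Thus, with $\rho=e^w$, there is a function $\phi(t,y)$, even in $y$, such that
\begin{equation}\label{mfg}
\rho_t+(\rho v)_y=0,\qquad\phi_y=v,\qquad\phi_t+\tfrac12v^2=\log\rho .
\end{equation}
By \eqref{ends}, $t\rho\to\Lambda$ uniformly as $t\to0$. Since the mass is conserved,
\begin{equation}\label{mass}
\int_{-ct}^{ct}\rho\,dy=2c\Lambda\qquad\text{for every }0<t<1.
\end{equation}
On the axis $y=0$, the function $\phi_t=w$ is the inverse of $T_0$, so its integral over $(0,1)$ is $\E S$. The oscillation of $\phi(t,\cdot)$ equals $\int_0^{ct}v\,dy=\int_0^c(ct-y)\,dv$, which vanishes as $t\to0$. It also vanishes as $t\to1$: for fixed $v>0$ we then have $w\to-\infty$, and $y\to c$ by \eqref{y} and \eqref{ends}. After adding a constant, we have uniformly in $y$
\begin{equation}\label{phi}
\phi\to0\ \text{ as }t\to0,\qquad\phi\to\E S\ \text{ as }t\to1.
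\end{equation}

\smallskip\noindent{\bf Step 3: proof of (i).} For $|\xi|\le c$ let
\[
\psi^0(t,\xi)=\phi(t,t\xi)-\frac{t\xi^2}2+t\log t-t\,\E S .
\]
Then $\psi^0_\xi=t(v-\xi)$ vanishes for $\xi=\pm c$, so the periodic extension of $\psi^0$ is $C^2$ for $0<t<1$. Also $\psi^0(t,\xi)\ge\psi^0(t,0)-t\xi^2/2$. By \eqref{mfg} we have $H[\psi^0]=\log(t\rho)+1-\E S$. Hence \eqref{mass} and \eqref{Lambda} give
\[
\int_{-c}^ce^{H[\psi^0]}\,d\xi=2c\,\Theta(c)\qquad\text{for every }t.
\]
Near $t=0$ the functions $\psi^0_t$, $\psi^0_\xi/t$ and $\psi^0/t$ are bounded. Take a smooth $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $\lambda,\vartheta<1$ and small $\delta>0$ set
\[
\psi(t,\xi)=\vartheta\,\chi(t/\delta)\,\frac{\psi^0(\lambda t,\xi)-t\,\psi^0(\lambda,0)}\lambda .
\]
As $\delta\to0$ and $\vartheta\to1$, the integral in (i) tends to $2c\,\Theta(c)\,e^{-\psi^0(\lambda,0)/\lambda}$ by dominated convergence. By \eqref{phi}, $\psi^0(\lambda,0)\to0$ as $\lambda\to1$.

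\smallskip\noindent{\bf Step 4: proof of (ii).} Define $Y(t,a)$ by $\int_{-ct}^{Y}\rho\,dy=2c\Lambda a$, and let $\zeta^0=Y/t$. Then $Y_t=v$ and $\zeta^0_a=2c\Lambda/(t\rho)$. By \eqref{mfg},
\[
\tfrac12Y_t^2-\log\zeta_a^0=\frac d{dt}\phi(t,Y(t,a))+\log t-\log(2c\Lambda).
\]
Take $\zeta(t,a)=\zeta^0(\max\{\lambda t,\delta\},a)$. Where $\lambda t<\delta$, the integrand of $\mathcal J(\zeta)$ is bounded uniformly in $\delta$. Letting $\delta\to0$ and $\lambda\to1$, we get from \eqref{phi}
\[
\mathcal J(\zeta)\to\E S-1-\log(2c\Lambda)=-\log(2c\,\Theta(c)).\qedhere
\]
\end{proof}

The next lemma replaces (i) when $c=\infty$.

\begin{lemma}\label{lm:gauss}
Let $0<\eps<1$. There is $\psi=\psi_0(t)-B(t)\,\xi^2/2$, with $\psi_0,B\in C^1([0,1])$, $\psi_0(0)=\psi_0(1)=0$ and $0\le B\le(1-\eps/2)\,t$, such that
\[
H[\psi]\le C-\frac{\eps\,\xi^2}8,\qquad\int_0^1\!\!\int_\R e^{H[\psi]}\,d\xi\,dt\le\frac{2\sqrt e}{\sqrt{1-\eps}} .
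\]
\end{lemma}
\begin{proof}
Define $v(t)\ge0$ by $t=\sqrt{2/\pi}\int_v^\infty e^{-x^2/2}dx$, and let $r=\sqrt{2/\pi}\,e^{-v^2/2}$. Then $r'=v$ and $v'=-1/r$. Also $0\le tv/r<1$, and $tv/r\to1$ as $t\to0$. So $B_0=t-t^2v/r$ belongs to $C^1([0,1])$ and satisfies $0\le B_0\le t$ and $B_0'-B_0^2/t^2=t^2/r^2$. For $B=(1-\eps)B_0+\eps t/2$, convexity gives
\[
k:=B'-\frac{B^2}{t^2}\ge(1-\eps)\frac{t^2}{r^2}+\frac\eps4 .
\]
We have $H[\psi]=\psi_0'-k\,\xi^2/2$, and we choose $\psi_0'=\frac12\log k-\frac12\int_0^1\log k$. The double integral is then $\sqrt{2\pi}\exp(-\frac12\int_0^1\log k)$. It remains to note that $\int_0^1\log(r/t)\,dt=\log\sqrt{2/\pi}+\frac12$.
\end{proof}

\section{The case $s\searrow0$}\label{sec:5}

Here we treat cases (II) and (III). In case (III), $\nu$ is bounded, $h\gtrsim1$, $L\asymp\cR\asymp\ell_*\asymp1$ and $\nu q\to\infty$. In case (II), \eqref{nularge} holds and $h/\beta\sim q/N$. In that case we set
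\begin{equation}\label{N}
c=\frac{h\sqrt q}2\sim\frac{\sqrt p\,\sigma}{2N},\qquad\mathcal N=\frac{2|\Sp|^2}{\beta^2}\,\frac{\sqrt{2\pi}\,h^2}{\sqrt q}\,\cR^{-q}\sim2\sqrt{2\pi}\,\omega_N^2\,p^{3/2}\,\cR^{-q}.
\end{equation}

\subsection{Lower bounds}
For $x<x'$ define
\begin{align*}
\ell(x,x')&=\exp\Big((\nu+\tfrac12)(x'-x)-\tfrac12(|x|+|x'|)\Big),\\
\Omega_0(x,x')&=\big(1+e^{-(x'-x)/\beta}\big)^{\frac{2N+\sigma}q}\big(1-e^{-|x|/\beta}\big)^{-\beta}\big(1-e^{-|x'|/\beta}\big)^{-\beta}.
\end{align*}
Let $d_k\in C^1([0,1])$, $k\ge0$, satisfy $d_k'>0$, $|d_k|\le h/2$ and $|d_{k+1}-d_k|\le h/4$. Let $g$ be an even bounded probability density supported in $[-h/4,h/4]$. List the points $\pm b_k+d_k(a)$, $k\ge0$, in increasing order as $x_j(a)$, $j\in\mathbb Z$, and let $m_j=(x_j+x_{j+1})/2$. For $\Omega=1$ or $\Omega=\Omega_0$ we put
\[
\mathcal F(\Omega)=\sum_{j\in\mathbb Z}\int_0^1\!\!\int_\R g(\eta)\Big(\frac{g(\eta)}{m_j'(a)}\Big)^{\frac1q}(\ell\,\Omega)\Big(x_j(a)-\frac\eta2,\,x_{j+1}(a)+\frac\eta2\Big)\,d\eta\,da .
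\]

\begin{lemma}\label{lm:flow}
We have $\mm\gtrsim\beta^{-2}\mathcal F(1)^{-q}$ and $\mm\ge2|\Sp|^2\beta^{-2}\mathcal F(\Omega_0)^{-q}$. Moreover, with $Z_k=\nu d_{k+1}-(1+\nu)d_k$,
\begin{equation}\label{F1}
\mathcal F(1)\le\iint g^{1+\frac1q}\Big[\frac{\ell_*\,e^{\nu\eta}}{(d_0')^{1/q}}+2e^{(\nu+\frac12)\eta}\sum_{k\ge0}L(t_k-t_{k+1})\Big(\frac2{d_k'+d_{k+1}'}\Big)^{\frac1q}\cosh Z_k\Big]d\eta\,da.
\end{equation}
\end{lemma}
\begin{proof}
Take $\Sigma=\{\omega\in\Sp:\omega\cdot\ee\ge\sqrt3/2\}$ if $\Omega=1$, and $\Sigma=\Sp$ if $\Omega=\Omega_0$. In the variables $x=\beta\tau<x'=\beta(\tau+t)$, the kernel in \eqref{bipolar} is at least $(\ell\Omega)^{-q}$ on $\Sigma\times\Sigma$, by \eqref{WD}. If $f(x)$ is the mean of $V_*(x/\beta,\cdot)$ over $\Sigma$, Jensen's inequality gives
\[
\mm\ge\frac{2|\Sigma|^2}{\beta^2}\,\mathcal E,\qquad\mathcal E:=\iint_{x<x'}|f(x')-f(x)|^p(\ell\Omega)^{-q}\,dx\,dx'.
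\]
Since $g$ is even, the following sum telescopes:
\[
1=\sum_j\iint g(\eta)\Big[f\Big(x_{j+1}+\frac\eta2\Big)-f\Big(x_j-\frac\eta2\Big)\Big]d\eta\,da .
\]
The map $(a,\eta)\mapsto(x_j-\eta/2,x_{j+1}+\eta/2)$ is injective, has Jacobian $m_j'$, and takes values in $\{x'-x\ge h/2\}$. These maps have disjoint images. Indeed, the intervals $m_j((0,1))$ lie within distance $h/2$ of the points $0,\pm(b_k+h/2)$, which are at least $h$ apart. H\"older's inequality thus gives $1\le\mathcal E^{1/p}\mathcal F(\Omega)^{q/p}$, and both lower bounds follow.

Finally, $\log\ell(x,x')$ is at most each of $\nu(x'-x)$, $\nu x'-(1+\nu)x$ and $(1+\nu)x'-\nu x$. We use these bounds for the central jump, the jumps on its right and those on its left, respectively. With \eqref{chain}, this gives \eqref{F1}.
\end{proof}

\begin{proposition}\label{prop:lower}
In case {\rm(III)} we have $\mm\gtrsim\cR^{-q}/\beta$. In case {\rm(II)} we have $\mm\ge(1-o(1))\,\mathcal N\,\Theta(c)$.
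\end{proposition}
\begin{proof}
In case (III) let $\delta=(\nu q)^{-1/2}\to0$. Take $d_k=\delta(a-\frac12)$, and $g$ uniform on $(-\delta/2,\delta/2)$. By \eqref{F1} and \eqref{chain},
\[
\mathcal F(1)\le\delta^{-2/q}\,\ell_*\big[1+C\nu^2\delta^2+2\nu(1+C\delta^2)\big]\le\delta^{-2/q}\,\cR\,(1+C/q).
\]
Since $\delta^2=\beta/N$, the claim follows.

In case (II) fix $c_0>0$, and take $\zeta$ from Proposition \ref{prop:limit} with $c_0$ in place of $c$. Let $g_0$ be the standard Gaussian density, restricted to a large symmetric interval and renormalized. With $\varrho=\min\{1,c/c_0\}$, the choice
\[
d_k(a)=\frac{\varrho}{\sqrt q}\,\zeta(t_k,a),\qquad g(\eta)=\frac{\sqrt q}h\,g_0\Big(\frac{\sqrt q\,\eta}h\Big)
\]
is allowed. Since $1+\nu=t_k/(t_k-t_{k+1})$, the number $-\sqrt q\,Z_k/\varrho$ is the mean of $\partial_t(t\zeta)$ over $(t_{k+1},t_k)$. The weights $\ell_*/\cR$ and $2L(t_k-t_{k+1})/\cR$ add up to $1$. The first of them tends to $0$, while $2L/\cR\to1$ and $t_0\to1$. Expanding \eqref{F1} in $1/q$ and using Jensen's inequality, we get
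\begin{equation}\label{Fexp}
\mathcal F(1)\le\cR\Big(\frac q{\varrho h}\Big)^{\frac1q}\Big[1+\frac1q\Big(\mathcal J(\zeta)+\int g_0\Big(\log g_0+\frac{z^2}2\Big)dz+o(1)\Big)\Big].
\end{equation}

The same bound holds for $\mathcal F(\Omega_0)$. Indeed, for each jump $(g/m_j')^{1/q}\ell$ is at most $C\cR(q/\varrho h)^{1/q}$ times its weight. So it suffices to show that $\int g\,(\Omega_0-1)\,d\eta=o(1/q)$, uniformly in $j$ and $a$. The first factor of $\Omega_0$ is $1+o(1/q)$, because $x'-x\ge h/2$ and $h/\beta\to\infty$. The product of the other two is at most the mean of their squares, and the resulting error is at most
\[
C\beta\,\|g\|_\infty\int_\R\big[(1-e^{-|\tau|})^{-2\beta}-1\big]d\tau\le C\,\frac{\beta^2\sqrt q}h=o(1/q).
\]

The integral in \eqref{Fexp} can be taken arbitrarily close to $-\log\sqrt{2\pi}$. Lemma \ref{lm:flow} and Proposition \ref{prop:limit} (ii) then give
\[
\mm\ge(1-o(1))\,\mathcal N\,\min\{1,c_0/c\}\,\Theta(c_0)\qquad\text{for every fixed }c_0>0 .
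\]
We may assume that $c\to c_*\in[0,\infty]$. We conclude by letting $c_0\to c_*$ and using Lemma \ref{lm:Theta}.
\end{proof}

\subsection{Upper bounds}
Let $\varphi\ge0$ be continuous, radial and supported in $\{|x|<1/2\}$. Testing \eqref{test} with $\varphi(x-\ee)-\varphi(x)$ gives
\begin{equation}\label{bumps}
(2\varphi(0))^p\,\mm\le2\,[\varphi]^p_{W^{s,p}}+2\iint_{\{\varphi>0\}^2}\frac{(\varphi(x)+\varphi(y))^p}{|\ee-x-y|^{N+sp}}\,dx\,dy .
\end{equation}

\begin{lemma}\label{lm:bumps}
Let $U:[0,\infty)\to(0,\infty)$ be continuous and strictly decreasing to $0$. Let $M=U(x_*)$, where $r_*=e^{-x_*/\beta}<1/2$. Then
\[
(2M)^p\,\mm\le\frac{2|\Sp|^2}{\beta^2}\Big(\frac{2\,\mathcal I_1}{1-r_*^{sp}}+\mathcal I_2\Big),
\]
where, with $Q(x,\tau)=\dfrac{U(x)-U(x+\tau)}{Le^{-x}(1-e^{-\tau})}$,
\begin{align*}
\mathcal I_1&=\int_0^\infty\!\!\int_0^\infty Q(x,\tau)^p\,G(\tau)^q\,\frac{Le^{-x}(1-e^{-\tau})}{(1-e^{-\tau/\beta})^{N+sp}}\,d\tau\,dx,\\
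\mathcal I_2&=\int_{x_*}^\infty\!\int_{x_*}^\infty\frac{(2M-U(x)-U(x'))^p\,e^{-\nu q(x+x')}}{(1-e^{-x/\beta}-e^{-x'/\beta})^{N+sp}}\,dx\,dx' .
\end{align*}
\end{lemma}
\begin{proof}
On the sphere of radius $e^{-x/\beta}$, let $\varphi=M-U(x)$ if $x>x_*$, and $\varphi=0$ otherwise. Polar coordinates and the triangle inequality bound the last integral in \eqref{bumps} by $|\Sp|^2\beta^{-2}\mathcal I_2$. In the same way, viewing $\varphi$ as a function of $x\in\R$,
\[
[\varphi]_{W^{s,p}}^p\le\frac{2|\Sp|^2}{\beta^2}\iint_{x<x'}\frac{(\varphi(x')-\varphi(x))^p\,e^{q(1+\nu)x-\nu qx'}}{(1-e^{-(x'-x)/\beta})^{N+sp}}\,dx\,dx'.
\]
The part $x>0$ of this integral is at most $\mathcal I_1$. The denominator is decreasing in $x$, and $e^{q(1+\nu)x_*}=r_*^{-sp}$. So the part $x<0$ is at most $(r_*^{-sp}-1)^{-1}$ times the part $0<x<x_*$.
\end{proof}

In the next two proofs, $\langle x\rangle\in(-h/2,h/2]$ denotes $x-b_0$ reduced modulo $h$.

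\begin{proposition}\label{prop:III}
In case {\rm(III)} we have $\mm\lesssim\cR^{-q}/\beta$.
\end{proposition}
\begin{proof}
For a small fixed $\eps>0$ take
\[
U(x)=Le^{-x}\big(1-\eps\nu\chi(x)\big),\qquad\chi(x)=\min\{\langle x\rangle^2,1\},\qquad M=\cR/2.
\]
This function is decreasing. The ratio $\cR/2L$ stays away from $1$ for bounded $\nu$, so $x_*\gtrsim1$ and $r_*\to0$. By Lemma \ref{lm:bumps}, it suffices to show that $\mathcal I_1+\mathcal I_2\lesssim1/(\nu q)$.

We first claim that
\begin{equation}\label{short}
(1-e^{-\tau/\beta})^{-N-sp}\le C\,G(\tau)^{-q/2}.
\end{equation}
For $\tau\ge h/2$ the left-hand side is bounded, since $e^{-\tau/\beta}\le\min\{\frac12,e^{-h}\}$ and $e^{-h}=N/(sp)$. For $\tau\le h/2$ its logarithm is at most $2sp\,\lambda(\tau)$, where $\lambda(\tau)=-\log(1-e^{-\tau})$. By \eqref{G} we have $(\log G)'\ge-\lambda'/4$ on $(0,3h/4)$. Therefore
\[
-\log G(\tau)\ge\tfrac14\big(\lambda(\tau)-\lambda(\tau+h/4)\big)\ge\tfrac14(1-e^{-h/4})\,\lambda(\tau),
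\]
and \eqref{short} follows because $s\to0$.

Next, we have
\[
Q=1-\eps\nu\chi(x)+\eps\nu\,\frac{\chi(x+\tau)-\chi(x)}{e^\tau-1}\le1-\frac{\eps\nu}2\chi(x)+C\eps\nu\min\{(\tau-h)^2,1\},
\]
with $C$ independent of $\eps$. For $\tau\le h/2$ this holds because $\chi$ is $2$-Lipschitz. For $\tau\ge h/2$ it follows from Young's inequality, as $\sqrt\chi$ is $1$-Lipschitz, $h$-periodic and at most $1$. Moreover $-(\log G)''\ge e^{-\tau}\gtrsim\nu$ for $\tau\le h+1$, so by concavity
\[
-\log G(\tau)\gtrsim\nu\min\{(\tau-h)^2,|\tau-h|\}.
\]
For $\eps$ small these estimates give
\[
\mathcal I_1\lesssim\int_0^\infty e^{-x-\eps\nu q\chi(x)/2}dx\int_\R e^{-\nu q\min\{\tau^2,|\tau|\}/C}d\tau\lesssim\frac1{\nu q}.
\]

For $\mathcal I_2$ write $x=b_0+d$ and $x'=b_0+d'$, and let $E(d)=e^{-d}-1+d$. Since $e^{-d}\chi(x)\le CE(d)$, by \eqref{chain} we have $U(x)\ge\nu\ell_*(1-d+E(d)/2)$ for small $\eps$. Using $1+y\le e^y$, we obtain
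\begin{equation}\label{cross}
\cR-U(x)-U(x')\le e^{\nu(x+x')}\,e^{-\nu(E(d)+E(d'))/2}.
\end{equation}
Also $sp\,e^{-x/\beta}\le sp\,t_0\,e^{-d}\le Ce^{-d}$, because $t_0\asymp\nu$ and $sp\,\nu=N(1+\nu)$. So the reciprocal of the denominator in $\mathcal I_2$ is at most $e^{C(1+E(d)+E(d'))}$. As $\nu q\to\infty$, we conclude that $\mathcal I_2\lesssim(\int_\R e^{-\nu qE/4})^2\lesssim1/(\nu q)$.
\end{proof}

\begin{proposition}\label{prop:II}
In case {\rm(II)} we have $\mm\le(1+o(1))\,\mathcal N\,\Theta(c)$.
\end{proposition}
\begin{proof}
We may assume that $c\to c_*\in[0,\infty]$. If $c_*=0$, let $\psi=0$. If $c_*=\infty$, take $\psi$ from Lemma \ref{lm:gauss}. Otherwise let $\psi(t,\xi)=\psi^*(t,c_*\xi/c)$, where $\psi^*$ is given by Proposition \ref{prop:limit} (i) for $c_*$. By those results and Lemma \ref{lm:Theta}, it suffices to prove
\begin{equation}\label{goal}
\mm\le(1+o(1))\,\mathcal N\,\mathcal A,\qquad\mathcal A:=\frac1{2c}\int_0^1\!\!\int_{-c}^ce^{H[\psi]}\,d\xi\,dt\asymp\frac1{1+c}.
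\end{equation}
In all cases $\psi$ is even in $\xi$, vanishes for $t=0$, and satisfies $\psi(1,\xi)\ge-\vartheta\xi^2/2$ with a fixed $\vartheta<1$. Furthermore
\begin{gather}
\psi(t,\xi)\ge\psi(t,\xi+2cj)\qquad\text{for }|\xi|\le c,\ j\in\mathbb Z,\label{per}\\
|\psi_t|\le C(1+\xi^2),\qquad|\psi_{t\xi}|+\frac{|\psi_\xi|}t\le C(1+|\xi|),\qquad|\psi_{\xi\xi}|\le Ct,\label{der}
\end{gather}
and $\psi_t/(1+\xi^2)$ is uniformly continuous in $t$.

With $t=e^{-x}$ and $\xi=\sqrt q\,\langle x\rangle\in[-c,c]$, we choose
\[
U(x)=L\Big(t+\frac{\psi(t,\xi)}q\Big),\qquad M=\frac\cR2\,e^{-\sqrt\sigma/q}.
\]
Then $U$ is continuous. Since $(1+c)/\sqrt q\to0$, \eqref{der} gives $U'=-(1+o(1))Le^{-x}$, and so $Q=1+o(1)$, uniformly. By \eqref{nularge} we have $U(0)\ge L(1-\vartheta h^2/8)>\cR/2$. Hence $x_*\ge\sqrt\sigma/(2q)$ and $r_*\to0$. Note also that $(2M)^p\sim\cR^p$ and $2L\sim\cR$. By Lemma \ref{lm:bumps}, \eqref{goal} will follow from
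\begin{equation}\label{goal2}
\mathcal I_1\le(1+o(1))\,\frac{\sqrt{2\pi}\,Lh^2}{\sqrt q}\,\mathcal A,\qquad\mathcal I_2\lesssim\frac hq=o\Big(\frac{Lh^2}{\sqrt q}\,\mathcal A\Big).
\end{equation}

\smallskip\noindent{\bf Estimate of $\mathcal I_1$.} Fix a small $\delta>0$. For $\tau=hy$ we have $G\le Lh\,y\,e^{-\nu hy}$, where $Lh\to e$ and $\nu h\to1$. Since $\beta\le h$, we also have $(1-e^{-\tau/\beta})^{-N-sp}\le(1+1/y)^{2N+1}$. As $Q^p=e^{o(q)}$, the region $|y-1|\ge\delta$ contributes at most $Lh^2e^{-q/C_\delta}$, which is negligible.

In the remaining region write $\tau=h(1+z/\sqrt q)$, with $|z|\le\delta\sqrt q$. The denominator in $\mathcal I_1$ tends to $1$, and \eqref{G} gives $q\log G\le-(1-3\delta)z^2/2$. We have $\sqrt q\,\langle x+\tau\rangle\equiv\xi+hz$ modulo $2c$. Put $t'=te^{-\tau}$, so that $t-t'=th(1+O(\delta))$. By \eqref{per}, \eqref{der} and Taylor's formula,
\[
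q\,(Q-1)\le\frac{\psi(t,\xi)-\psi(t',\xi+hz)}{t-t'}\le\psi_t(t,\xi)-z\,\frac{\psi_\xi(t,\xi)}t+C\delta\,(1+\xi^2+z^2),
\]
with $C$ independent of $\delta$. We use $Q^p\le e^{p(Q-1)}$ and compute the Gaussian integral in $z$. This region therefore contributes at most
\[
\frac{\sqrt{2\pi}\,Lh^2}{\sqrt q}\int_0^\infty t\,F(t,\xi)\,dx,\qquad F=e^{H[\psi]+C\delta(1+\xi^2)} .
\]
Splitting the half-line into periods, the last integral becomes $\frac1{2c}\int_{-c}^c\sum_t h\,t\,F(t,\xi)\,d\xi$. Here the sum runs over the points $t=t_ke^{-\xi/\sqrt q}\le1$, $k\in\mathbb Z$, so it is a Riemann sum for $\int_0^1F(t,\xi)\,dt$. If $c_*=\infty$, it is dominated by a fixed Gaussian when $\delta$ is small. Passing to the limit, and then letting $\delta\to0$, we get the first part of \eqref{goal2}.

\smallskip\noindent{\bf Estimate of $\mathcal I_2$.} The denominator tends to $1$. Let $y=\nu(x+x')$. The bound on $U'$ gives $2M-U(x)-U(x')\le3y$. So the region $y\ge4$ contributes at most
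\[
Ch^2\int_4^\infty(3y)^pe^{-qy}\,y\,dy\le Ch^2\,2^{-q}.
\]
For $y\le4$ write $x=b_0+d$ and $x'=b_0+d'$. Then $|d|+(1-t)\le Ch$ and $\xi^2\le qd^2$. By \eqref{der} we have $\psi(t,\xi)\ge-\vartheta\xi^2/2-Ch(1+\xi^2)$, whence
\[
U(x)\ge\nu\ell_*\Big(1-d+\frac{1-\vartheta}4\,d^2-\frac{Ch}q\Big).
\]
Arguing as for \eqref{cross}, the integrand is at most $C\exp(-\frac{1-\vartheta}4\nu q(d^2+d'^2))$. Its integral is at most $C/(\nu q)\asymp h/q$. This proves \eqref{goal2}.
\end{proof}

\section{The case $p\nearrow\infty$ with $s$ away from $0$}\label{sec:6}

In case (IV) we have $\cR^{-q}\asymp p^{-2N/s}$. Passing to a subsequence, we distinguish two situations:
\begin{itemize}
\item[(a)] $(1-s)\log p\ge1$. Then $\kappa\ge p/\log p$ and $\mathcal M_{s,p}\asymp p^{-2N/s}$.
\item[(b)] $(1-s)\log p\le1$. Then $\delta:=[(1+\kappa)\log(2+\kappa)]^{-1}\gtrsim1/p$ and
\[
\mathcal M_{s,p}\asymp(1+1/\kappa)\,p^{1-N}\delta^{N+1}.
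\]
\end{itemize}

\begin{proposition}\label{prop:IVlow}
In case {\rm(IV)} we have $\mm\gtrsim\mathcal M_{s,p}$.
\end{proposition}
\begin{proof}
By \eqref{extremal}, $u_*(\ee-y)-u_*(x)\ge1-|x|^\alpha-|y|^\alpha$. In particular,
\begin{equation}\label{holder}
\mm\ge2\iint_{|x|,|y|<1/2}\frac{(1-|x|^\alpha-|y|^\alpha)_+^p}{|\ee-x-y|^{N+sp}}\,dx\,dy .
\end{equation}
In situation (a) it suffices to integrate over $|x|,|y|\le p^{-1/\alpha}\asymp p^{-1/s}$.

In situation (b) we use the paraboloid
\[
\mathcal P=\big\{x=(x_1,x'):\ 0<x_1<\delta/8,\ |x'|^2\le x_1/p\big\},\qquad|\mathcal P|^2\asymp p^{1-N}\delta^{N+1}.
\]
For $x\in\mathcal P$ and $r=|x|$ we have $r\le x_1+1/(2p)\le\min\{C\delta,1/4\}$. If $r\le1/p$, then $r^\alpha\le C/p$. Otherwise $(1-\alpha)\log(1/r)\le C$, and thus
\[
r^\alpha-r\le C\,\frac{\kappa+N}p\,r\log\frac1r\le\frac Cp .
\]
Hence, for $x,y\in\mathcal P$,
\[
u_*(\ee-y)-u_*(x)\ge1-x_1-y_1-\frac Cp\ge\Big(1-\frac Cp\Big)|\ee-x-y| .
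\]
Moreover $\ee-x-y$ lies in the annulus $A=\{r_0\le|k|<2r_0\}$, where $r_0=1-\delta/4>0.6$ and $r_0^\kappa\gtrsim1$. By the triangle inequality, $\Phi(k)=|k|^{-p}\|u_*(\cdot+k)-u_*\|_{L^p}^p$ satisfies $\Phi(k)\le\Phi(k/2)$. Therefore
\[
\mm=\int_{\R^N}\Phi(k)\,|k|^{\kappa-N}dk\ge\sum_{j\ge0}2^{-j\kappa}\int_A\Phi(k)\,|k|^{\kappa-N}dk\gtrsim\Big(1+\frac1\kappa\Big)|\mathcal P|^2.\qedhere
\]
\end{proof}

For the upper bound we exchange the roles of the poles and of the integration variables.

\begin{lemma}\label{lm:swap}
If $F(x,y,a,b)\ge0$ is a Borel function invariant under the similarities of $\R^N$, then
\[
\iint\frac{F(x,y,0,\ee)}{|x-y|^N}\,dx\,dy=\iint\frac{F(0,\ee,a,b)}{|a-b|^{2N}}\,da\,db .
\]
\end{lemma}
\begin{proof}
The function $\Psi(k,l)=\int F(x,x+k,0,l)\,dx=\int F(0,k,a,a+l)\,da$ is $O(N)$-invariant and homogeneous of degree $N$. So $\Psi(r\omega,\ee)=r^N\Psi(\ee,\omega/r)$ for $\omega\in\Sp$. Integrate this identity against $d\omega\,dr/r$.
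\end{proof}

\begin{proposition}\label{prop:IVup}
In case {\rm(IV)} we have $\mm\lesssim\mathcal M_{s,p}$.
\end{proposition}
\begin{proof}
We test \eqref{test} with $u=\frac12(|x|^s-|x-\ee|^s)$. The quotient $Q=(u(y)-u(x))/|x-y|^s$ satisfies $|Q|\le1$. Define $Q_0<1$ by $2Q_0-1=(9/10)^{s_0}$.

\smallskip\noindent{\bf The region $|Q|\le Q_0$.} We claim that $\iint|Q|^{N+1}|x-y|^{-N}\,dx\,dy\le C/(1-s)$. With $\varrho(x)=\min\{|x|,|x-\ee|\}$, we have $|\nabla u|\le C\varrho^{s-1}/(1+|x|)$ and $|u|\le C(1+|x|)^{s-1}$. By symmetry we may assume $|y|\le|x|$. The pairs with $|x-y|\le\varrho(x)/2$ contribute at most $\frac C{1-s}\int(1+|x|)^{-N-1}dx$. Among the others, those with $|x|\le4$ contribute at most $C\int_{|x|\le4}\log(16/\varrho)\,dx$. Those with $|x|>4$ contribute at most $C\int(1+|y|)^{-N-1}dy$, as we see by integrating first in $x$. This proves the claim. The energy of this region is thus at most $CQ_0^p\,p/\kappa=o(\mathcal M_{s,p})$.

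\smallskip\noindent{\bf The region $|Q|>Q_0$.} Let $\Delta_s(\xi)=|\xi+\ee|^s-|\xi|^s\le1$. We apply Lemma \ref{lm:swap} to $F=Q^p1_{\{Q>Q_0\}}$, regarded as a function of $x,y$ and of the two poles. With $a=-\xi$ and $b=\ee+\eta$, the energy of this region equals
\[
\mathcal I=2\iint_{\{\Delta_s(\xi)+\Delta_s(\eta)>2Q_0\}}\Big(\frac{\Delta_s(\xi)+\Delta_s(\eta)}2\Big)^p\frac{d\xi\,d\eta}{|\xi+\eta+\ee|^{2N}} .
\]
On this set both $\Delta_s(\xi)$ and $\Delta_s(\eta)$ exceed $(9/10)^{s_0}$. So the $p$-th power is at most $(\Delta_s(\xi)\Delta_s(\eta))^{p/4}$. The function $f(r)=(1+r)^s-r^s\le1$ is decreasing. With $r=|\xi|$ and $\Delta_1=|\xi+\ee|-r\in(0,1]$, we have
\[
\Delta_s(\xi)=\Delta_1^s\,f(r/\Delta_1)\le\Delta_1^s\,f(r),\qquad r-\xi_1=(1-\Delta_1)\Big(r+\frac{1+\Delta_1}2\Big)\le(1-\Delta_1)(1+r).
\]
In particular $\Delta_1\ge9/10$. The same holds for $\eta$, so $|\xi+\eta+\ee|\ge\frac45(1+|\xi|+|\eta|)$. We also get $\Delta_s(\xi)\le f(r)\exp(-s\frac{r-\xi_1}{1+r})$. Integrating in the angular variables,
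\[
\mathcal I\lesssim\int_0^\infty\!\!\int_0^\infty\frac{k(r)\,k(r')}{(1+r+r')^{2N}}\,dr\,dr',\qquad k(r)=r^{N-1}\min\Big\{1,\frac{1+r}{pr}\Big\}^{\frac{N-1}2}f(r)^{\frac p4}.
\]
We shall use $f(r)\le(1+r)^{s-1}$ and $f(r)\le e^{-(r^s-r)}$.

If $\kappa\le8N$, we are in situation (b) with $\delta\asymp1$. Since $k(r)\le p^{\frac{1-N}2}(1+r)^{N-1-\kappa/4}$, integration over $r'<r$ gives
\[
\mathcal I\lesssim p^{1-N}\int_0^\infty(1+r)^{-1-\kappa/4}dr\lesssim\frac{p^{1-N}}\kappa.
\]

If $\kappa\ge8N$, we use $\mathcal I\lesssim(\int k)^2$ and $\int_{r_1}^\infty(1+r)^{N-1-\kappa/4}dr\le(1+r_1)^{-\kappa/8}$. In situation (a) take $r_1=p^{-1/2}$. Then $r^s-r\ge r^s/3$ for $r\le r_1$, so
\[
\int k\lesssim p^{-N/s}+e^{-\sqrt p/(C\log p)}\lesssim p^{-N/s}.
\]
In situation (b) take $r_1=\kappa^{-1/2}$. Then $p\,(r^s-r)\ge\frac12\,r\,\kappa\log\kappa$ for $r\le r_1$, so
\[
\int k\lesssim p^{\frac{1-N}2}\Big((\kappa\log\kappa)^{-\frac{N+1}2}+e^{-\sqrt\kappa/C}\Big)\lesssim p^{\frac{1-N}2}\delta^{\frac{N+1}2}.\qedhere
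\]
\end{proof}

\section{Bounds and asymptotics for the sharp constant}\label{sec:7}

\begin{theorem}\label{thm:A}
Let $N\ge1$ and let $\mathcal M_{s,p}$ be given by \eqref{M}. There is $C=C(N)$ such that
\[
\frac1C\,\mathcal M_{s,p}\le\mm\le C\,\mathcal M_{s,p}\qquad\text{for every admissible pair }(s,p).
\]
\end{theorem}
\begin{proof}
Otherwise $\mm/\mathcal M_{s,p}$ would tend to $0$ or to $\infty$ along a sequence of one of the types (I)--(IV). In case (I) we have $\mathcal M_{s,p}\asymp\sigma^q/\kappa$, and this contradicts Proposition \ref{prop:I}. In cases (II) and (III) the last two factors in \eqref{M} tend to $1$. So $\mathcal M_{s,p}\asymp\mathcal N/(1+c)\asymp\mathcal N\,\Theta(c)$ in case (II), by \eqref{N} and Lemma \ref{lm:Theta}, while $\mathcal M_{s,p}\asymp\cR^{-q}/\beta$ in case (III). These cases are excluded by Propositions \ref{prop:lower}, \ref{prop:III} and \ref{prop:II}. Case (IV) is excluded by Propositions \ref{prop:IVlow} and \ref{prop:IVup}.
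\end{proof}

\begin{theorem}\label{thm:B}
Let $N\ge2$. Formula \eqref{main} holds along every sequence of admissible pairs with $sp\to N$. For $N=1$ the same is true after multiplying its right-hand side by $\frac12(1+\min\{1,\kappa/\sigma\})$. In particular, \eqref{CNp} holds for every $p>N\ge1$.
\end{theorem}
\begin{proof}
It suffices to consider cases (I) and (II). In case (I) we have $(Ne/(q\cR))^q\sim(\beta/2)^q$ by \eqref{nularge}, and the factor $\Theta$ tends to $1$. So the claim is Proposition \ref{prop:I}.

In case (II), Propositions \ref{prop:lower} and \ref{prop:II} give $\mm\sim\mathcal N\,\Theta(c)$. By \eqref{N} and Lemma \ref{lm:Theta}, $\Theta(c)\sim\Theta(\sqrt p\,\sigma/(2N))$. Moreover $(p-N)/\kappa\to1$ and $\kappa/\sigma\to\infty$. The series in \eqref{gamma} is asymptotic to its first term, so Stirling's formula gives
\[
\gamma_{N,p}\Big(\frac{Ne}{q\,\cR}\Big)^q\sim2\,\omega_N^2\,\Gamma(p+1)\Big(\frac eq\Big)^q\cR^{-q}\sim\mathcal N.\qedhere
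\]
\end{proof}

\begin{theorem}\label{thm:C}
For every $N\ge1$ and $0<s<1$, the limit \eqref{pinf} holds.
\end{theorem}
\begin{proof}
Let $J=\int_{\R^N}e^{-|x|^s}dx=\omega_N\Gamma(1+N/s)$. In \eqref{holder} we rescale $x$ and $y$ by $p^{-1/\alpha}\sim p^{-1/s}=o(1/p)$. Fatou's lemma gives $\liminf p^{2N/s}\mm\ge2J^2$.

Conversely, fix $2^{s-1}<\vartheta<1$ and use \eqref{bumps} with $\varphi=(\frac12-\vartheta|x|^s)_+$. Since $[\varphi]_{C^{0,s}}\le\vartheta$ and $\varphi\in W^{1,1}(\R^N)\subseteq W^{s,1}(\R^N)$, we have $[\varphi]^p_{W^{s,p}}\le C\vartheta^p$. On the support of $\varphi$ we have $|x|\le\vartheta|x|^s$. So the last integrand in \eqref{bumps} is at most $(1-\vartheta|x|^s-\vartheta|y|^s)^{\kappa-N}$. After rescaling by $p^{-1/s}$, dominated convergence gives $\limsup p^{2N/s}\mm\le2\,\vartheta^{-2N/s}J^2$. We let $\vartheta\nearrow1$.
\end{proof}

\begin{thebibliography}{99}

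\bibitem{BB} F. Bianchi, L. Brasco, An optimal lower bound in fractional spectral geometry for planar sets with topological constraints, arXiv:2301.08017.

\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, Limiting embedding theorems for $W^{s,p}$ when $s\uparrow1$ and applications, J. Anal. Math., {\bf 87} (2002), 77--101.

\bibitem{BPS} L. Brasco, F. Prinari, F. Sk, On Morrey's inequality in Sobolev-Slobodecki\u{\i} spaces, arXiv:2309.06058 (numbering as in the version of September 2023).

\bibitem{GRR} A. M. Garsia, E. Rodemich, H. Rumsey Jr., A real variable lemma and the continuity of paths of some Gaussian processes, Indiana Univ. Math. J., {\bf 20} (1970), 565--578.

\bibitem{HS} R. Hynd, F. Seuffert, Extremal functions for Morrey's inequality, Arch. Ration. Mech. Anal., {\bf 241} (2021), 903--945.

\bibitem{Iu} S. Iula, A note on the Moser--Trudinger inequality in Sobolev--Slobodeckij spaces in dimension one, Rend. Lincei Mat. Appl., {\bf 28} (2017), 871--884.

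\bibitem{KKP} A. Kuznetsov, A. E. Kyprianou, J. C. Pardo, Meromorphic L\'evy processes and their fluctuation identities, Ann. Appl. Probab., {\bf 22} (2012), 1101--1135.

\bibitem{LL} J.-M. Lasry, P.-L. Lions, Mean field games, Jpn. J. Math., {\bf 2} (2007), 229--260.

\bibitem{LW} P. L. Le, Z. Wei, The sharp Trudinger--Moser exponent in Sobolev--Slobodeckij spaces, arXiv:2611.30915.

\bibitem{LP} R. Lyons, Y. Peres, {\it Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{No} B. Noble, {\it Methods Based on the Wiener--Hopf Technique for the Solution of Partial Differential Equations}, Pergamon Press, 1958.

\bibitem{PR} E. Parini, B. Ruf, On the Moser--Trudinger inequality in fractional Sobolev--Slobodeckij spaces, J. Anal. Math., {\bf 138} (2019), 281--300.

\bibitem{Tav} A. Tavakoli, Extremal functions for a fractional Morrey inequality: symmetry properties and limit at infinity, Ann. Fenn. Math., {\bf 49} (2024), 349--385.

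\end{thebibliography}

\end{document}
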